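\documentclass[prl,onecolumn,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\rr}{\mathbf{r}}\newcommand{\kk}{\mathbf{k}}\newcommand{\qq}{\mathbf{q}}
\newcommand{\ww}{\mathbf{w}}\newcommand{\bA}{\mathbf{A}}\newcommand{\ba}{\mathbf{a}}
\newcommand{\bD}{\mathbf{D}}\newcommand{\bd}{\mathbf{d}}\newcommand{\zz}{\hat{\mathbf{z}}}
\newcommand{\bpi}{\boldsymbol{\pi}}\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cL}{\mathcal{L}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\Tr}{\operatorname{Tr}}\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Ev}{E_{\mathrm{v}}}

\begin{document}

\title{Vortex density in large rotating Fermi gases from the Bogoliubov-de Gennes
equations throughout the BCS-BEC crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\bf A rotating superfluid imitates a rigid body by means of an array of vortices, whose density
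in an infinite system is fixed by Feynman's theorem. For trapped Fermi gases, numerical solutions
of a local approximation to the Bogoliubov-de Gennes (BdG) equations have given large violations
of this theorem, together with a normal shell created by the rotation. Here, we derive the
distribution of vortices from the full three-dimensional BdG theory when the particle number $N$
is large. The derivation covers any coupling along the BCS-BEC crossover, any non-zero temperature
in the superfluid phase, and any fixed rotation frequency below the radial trap frequency. Its
only assumption is a bound on the gap parameter and its gradient. Rotation is found to act on the
gap profile through the centrifugal potential alone, so that no additional normal shell forms.
Feynman's theorem holds throughout the interior of the superfluid, and its leading correction, of
relative order $N^{-1/3}\ln N$, is obtained in closed form along with the bending of the filaments
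and the energy of the array.}
\end{abstract}

\maketitle

A magnetic field between the critical values $H_{c_1}$ and $H_{c_2}$ enters a type-II
superconductor as an array of vortices. Well inside this interval the cores are far apart, and
the free energy of the array is governed by the superfluid density $n_s$ and by a logarithm of the
field \cite{deGennes}. A neutral superfluid responds in the same way to a rotation with angular
frequency $\Omega$. For an infinite system of paired fermions of mass $m$, Feynman's theorem gives
$2m\Omega/\pi\hbar$ vortices per unit area \cite{Feynman}.

In a trap with a \emph{finite number of particles} $N$, however, $n_s$ drops to zero across the
cloud. One then has to ask how far from the axis the superfluid survives, and how accurately
Feynman's theorem holds inside it. Ultra-cold Fermi gases allow both questions to be posed as
functions of the coupling $(k_Fa_F)^{-1}$, where $k_F$ is the Fermi wave vector and $a_F$ the
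scattering length. One experiment has imaged vortex arrays along the BCS-BEC crossover
\cite{MIT}, and another has measured the quenching of the moment of inertia at unitarity
\cite{Innsbruck}.

Simonucci, Pieri, and Calvanese Strinati \cite{SPS} addressed both experiments by solving
numerically a Local Phase Density Approximation (LPDA) \cite{LPDA} to the BdG equations. At fast
rotation they found that an outer shell of the cloud turns normal, and that Feynman's theorem
holds only up to about half the radius of the remaining superfluid. Here, we treat the same
problem analytically and without the LPDA, using $1/N$ as the small parameter. The starting point
is an exact expression for the BdG grand potential in terms of the magnitude and the covariant
gradient of the gap parameter $\Delta(\rr)$ (see Supplementary Information).

This approach determines:
(i) The energy of the array;
(ii) The extent of the superfluid under rotation;
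(iii) The leading deviation from Feynman's theorem;
(iv) The bending of the vortex filaments;
(v) The mean shortfall of the angular momentum from its classical value.

Previous BdG work on vortex arrays in traps was numerical and considered small or two-dimensional
systems \cite{Feder,Tonini}. For Bose gases, Sheehy and Radzihovsky \cite{SR} obtained from a
London model a correction to Feynman's theorem proportional to $\nabla^2\ln n_s$, and the form of
our Eq.~(\ref{nv}) below is due to them. Laws of this kind have been proved for the
two-dimensional Gross-Pitaevskii functional, at frequencies of the order of the lower critical one
\cite{CR} and, very recently, in the lowest-Landau-level regime \cite{DS}. A three-dimensional
vortex-density model has been derived in the former regime \cite{BJOS}. For fermions, rigorous
reductions of the BdG theory to a local functional are available close to the critical temperature
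\cite{FHSS,DHM} and in the dilute molecular limit \cite{HS}, and vortex-lattice solutions are known
to exist in the absence of a trap \cite{CS}. To our knowledge, neither the energy of the array nor
the deviation from Feynman's theorem has been derived from the BdG theory at general coupling and
temperature.

We consider a spin-balanced gas with contact interaction in a harmonic trap of frequencies
$\Omega_r$ and $\Omega_z$. Including the centrifugal term, the potential is
\begin{equation}
V_{\rm eff}(\rr)=\tfrac12 m\left[(\Omega_r^2-\Omega^2)\rho^2+\Omega_z^2z^2\right],
\qquad \rho^2=x^2+y^2 .
\end{equation}
Let $\Delta_0(\rr)$ and $n_s(\rr)$ be the gap and the superfluid density of a \emph{homogeneous gas
at rest}, with chemical potential $\mu-V_{\rm eff}(\rr)$ and temperature $T$. They are positive
inside an ellipsoid $S$, which we take to be non-empty. We denote by $F_{\rm LDA}$ the
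corresponding local-density grand potential, and set $N_s=\int d\rr\,n_s$. The large-$N$ limit is
taken at fixed $(k_Fa_F)^{-1}$, $\mu/E_F$, $k_BT/E_F>0$, $\Omega_z/\Omega_r$, and
$0<\Omega/\Omega_r<1$, where $E_F$ is the trap Fermi energy. Then
\begin{equation}
\eps=\hbar\Omega/E_F\propto N^{-1/3}\to0,\qquad \cL=\ln(1/\eps)\simeq\tfrac13\ln N .
\end{equation}
We assume that the equilibrium gap and its covariant gradient stay bounded on the Fermi scale and
decay outside the cloud (Eq.~(\ref{reg}) of Methods). Nothing is assumed about the number, shape,
or arrangement of the vortices. The following three results are proved in the Supplementary
Information.

\emph{(A) Energy of the array.} The equilibrium BdG grand potential is
\begin{equation}
F=F_{\rm LDA}+\Ev\,[1+o(1)],\qquad \Ev=\tfrac14N_s\,\hbar\Omega\,\cL .
\label{energy}
\end{equation}

\emph{(B) Gap profile.} Let $\Delta_1$ be the gap smoothed over a distance $k_F^{-1}$, which is
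much shorter than the vortex spacing (see Methods). Then
\begin{equation}
\frac1{|S|}\int_S d\rr\,\left(|\Delta_1|^2-\Delta_0^2\right)^2=o(\eps\cL)\,E_F^4 .
\label{gap}
\end{equation}

\emph{(C) Deviation from Feynman's theorem.} The superfluid velocity $\mathbf v_s$ transverse to
the axis, and the number $n_{\rm v}$ of vortices per unit area at given $z$, obey
\begin{align}
\mathbf v_s&\simeq\boldsymbol\Omega\times\rr+\frac{\hbar\cL}{8m}\,\zz\times\nabla\ln n_s ,
\label{vs}\\
n_{\rm v}&\simeq\frac{2m\Omega}{\pi\hbar}+\frac{\cL}{8\pi}
\left(\partial_x^2+\partial_y^2\right)\ln n_s .
\label{nv}
\end{align}
Both sides are here integrated against a smooth weight that varies on the scale of the cloud and
is supported inside $S$. The error is then of smaller order than the term containing $\cL$.
Coupling and temperature enter only through the homogeneous function $n_s$.

Result (B) shows that the superfluid fills the whole region that it would occupy in the potential
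$V_{\rm eff}$ without rotation. At large $N$, the BdG equilibrium state thus has no macroscopic
shell of pairs broken by the rotation. This agrees with the expectation from the upper critical
frequency \cite{ZhaiHo,Veillette}. It does not conflict with the shell found in
refs.~\cite{Bausmerth,Urban}, where vortices were excluded from the outset.

It does differ from the LPDA picture, in which the shell is caused by the velocity
$\mathbf v_n=\boldsymbol\Omega\times\rr$ in the Fermi functions \cite{SPS}. The ratio of $v_n$ to
the Fermi velocity does not decrease with $N$, so that mechanism is not a finite-size effect. The
LPDA retains $\mathbf v_n$ to all orders but the gradient of $\Delta$ only to second order. In the
BdG theory, pair breaking depends instead on $\mathbf v_s-\mathbf v_n$, which is small between the
cores of a dense array although neither velocity is small.

Result (C) expresses a balance of forces. The line tension of a vortex is proportional to $n_s\cL$
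and pushes it outward, while the Magnus force from the lag in Eq.~(\ref{vs}) holds it back. The
mean number of filaments threading the circle of radius $\rho$ at height $z$ is
\begin{equation}
\cN(\rho,z)\simeq\frac{2m\Omega\rho^2}{\hbar}+\frac{\cL}{4}\,\rho\,\partial_\rho\ln n_s .
\label{count}
\end{equation}
At low temperature $n_s\propto(1-\rho^2/R^2-z^2/Z^2)^\gamma$ away from the edge, with $\gamma=3/2$
at unitarity and in the BCS limit and $\gamma=1$ in the BEC limit. With
$\cN_F=2m\Omega R^2/\hbar$, Eq.~(\ref{count}) becomes
\begin{equation}
\cN(\rho,z)\simeq\frac{\rho^2}{R^2}\left[\cN_F-\frac{\gamma\cL/2}{1-\rho^2/R^2-z^2/Z^2}\right].
\label{poly}
\end{equation}
The azimuthally averaged filaments run along the surfaces of constant $\cN$. A filament that
Feynman's theorem would place at $\rho_0$ therefore follows the curve
\begin{equation}
\rho(z)\simeq\rho_0\left[1+\frac{\gamma\cL}{4\cN_F}\,\frac1{1-\rho_0^2/R^2-z^2/Z^2}\right],
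\end{equation}
which bends away from the axis, in the same direction as found numerically in ref.~\cite{SPS}.

These expressions can be set against the zero-temperature numbers of ref.~\cite{SPS} at unitarity.
The comparison is only indicative, because our results are asymptotic and hold for $T>0$ away from
the edge. Extrapolating Eq.~(\ref{poly}) to its maximum gives
$(\sqrt{\cN_F}-\sqrt{\gamma\cL/2})^2$ vortices in total. For the trap of ref.~\cite{Innsbruck} at
$\Omega=0.3\,\Omega_r$, the values $E_F=39.9\,\hbar\Omega_r$ and $\mu=0.752\,E_F$ \cite{SPS} give
$\cN_F=40$ and about $19$ vortices, in line with the $18$ to $20$ of the LPDA. For the trap of
ref.~\cite{MIT} at $\Omega=0.8\,\Omega_r$, one has $E_F=134\,\hbar\Omega_r$ and a mean-field
chemical potential $\mu=0.55\,E_F$, so that $\cN_F\approx650$. The circle $\rho=R/2$ alone should
then contain about $160$ vortices and the whole cloud about $550$, against $137$ in the LPDA. The
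two approaches thus separate at fast rotation, as the argument above suggests. The observed
numbers are smaller still, which points to a gas that was not in equilibrium at the stirring
frequency.

Result (A) also bears on the angular momentum $L$. At fixed $V_{\rm eff}$ one has
$\partial F/\partial\Omega=\Theta_{\rm cl}\Omega-L$, where $\Theta_{\rm cl}$ is the classical moment
of inertia of the actual density profile. Since $F_{\rm LDA}$ and $N_s$ are then constant,
Eq.~(\ref{energy}) gives
\begin{equation}
\overline{\Theta_{\rm cl}\Omega-L}=\tfrac14\hbar N_s\cL\,[1+o(1)],
\end{equation}
where the bar is an average over any interval of $\Omega$ that is fixed in trap units. The number
of superfluid atoms thus remains visible in the angular momentum when the trap is full of vortices.

The results obtained here fix the large-scale structure of the vortex array at every coupling in
terms of the homogeneous superfluid density. They are statements about the BdG mean field, to
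logarithmic accuracy. The constant accompanying $\cL$, the local symmetry of the array, the layer
at the edge of the superfluid, and the case $T=0$ are not determined by the present argument.

\vspace{0.3cm}
\noindent{\bf Methods}
\vspace{0.1cm}

\begin{small}
\noindent{\bf The BdG grand potential.} From now on $\hbar=k_B=2m=k_F=E_F=1$, so that
$\Omega=\eps$. A fixed function of $\eps\rr$ is called \emph{slow}. Examples are
$\mu(\rr)=\mu-V_{\rm eff}(\rr)$ and $\bA=\eps\,\zz\times\rr/2$. We define
\begin{equation}
\bpi_\pm=-i\nabla\mp\bA,\quad \bD=-i\nabla-2\bA,\quad h_\pm=\bpi_\pm^2-\mu(\rr),\quad
H=\begin{pmatrix}h_+&\Delta\\ \Delta^*&-h_-\end{pmatrix}.
\end{equation}
The BdG equations are the stationarity conditions of
\begin{equation}
F[\Delta]=F[0]+\lim_{\omega_c\to\infty}\Big\{\frac1g\int d\rr\,|\Delta|^2
-T\!\!\sum_{0<\omega<\omega_c}\!\!\Tr\big[\ln(\omega^2+H^2)-\ln(\omega^2+H^2_{\Delta=0})\big]\Big\},
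\label{F}
\end{equation}
and the equilibrium gap minimizes $F$. Here $\omega=(2n+1)\pi T$, the trace is that of the two
diagonal blocks, and $F[0]$ refers to the ideal gas. The choice
$1/g=-1/(8\pi a_F)+\sqrt{\omega_c}/(2\sqrt2\pi^2)$ is the usual regularization of the contact
interaction, written with a gauge-invariant frequency cutoff.

\vspace{0.1cm}
\noindent{\bf Local gap and superfluid density.} Let $E^2=(\kk^2-\mu(\rr))^2+s$ and
$\int_\kk=\int d\kk/(2\pi)^3$. The function
\begin{equation}
\lambda_0=-\frac1{8\pi a_F}-\int_\kk\left[\frac{\tanh(E/2T)}{2E}-\frac1{2\kk^2}\right]
\end{equation}
is smooth, and its derivative with respect to $s$ is positive. We define $s(\rr)=\Delta_0(\rr)^2$ as
its positive zero where there is one (the region $S$), and set $s=0$ elsewhere. Thus $s$ is slow,
Lipschitz, and smooth on each side of $\partial S$, with $\lambda_0=0$ inside $S$ and
$\lambda_0\ge0$ outside. The superfluid density is
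\begin{equation}
n_s=4\kappa s,\qquad \kappa=\frac43\,T\sum_{\omega>0}\int_\kk\frac{\kk^2}{(\omega^2+E^2)^2}.
\label{ns}
\end{equation}
Summing over $\omega$ and integrating by parts shows that this is the total density minus Landau's
normal density.

\vspace{0.1cm}
\noindent{\bf Regularity condition.} We assume that the equilibrium gap satisfies
\begin{equation}
|\Delta|+|\bD\Delta|\le M\,(1+\eps|\rr|)^{-4}
\label{reg}
\end{equation}
for some constant $M$, arbitrarily large but independent of $\eps$. This allows for structure on
the scale $k_F^{-1}$, as in a vortex core. We do not derive Eq.~(\ref{reg}) from the BdG equations.
A version of the results that needs no assumption, with Eq.~(\ref{reg}) imposed as a constraint, is
given at the end of the Supplementary Information.

\vspace{0.1cm}
\noindent{\bf Superfluid velocity and vortex density.} Let $\nu_\ell(\qq)=\nu(\ell|\qq|)$, where
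$\nu$ is smooth and decreasing, equal to $1$ below $1/2$ and to $0$ above $1$. We denote Fourier
transforms by a check, and let $\theta(\rr,\rr')$ be the integral of $2\bA$ along the segment from
$\rr'$ to $\rr$. The smoothed gap is
\begin{equation}
\Delta_\ell(\rr)=\int d\rr'\,\check\nu_\ell(\rr-\rr')\,e^{i\theta(\rr,\rr')}\Delta(\rr').
\end{equation}
Taking $\ell=1$ (any fixed $\ell$ would do), we set
\begin{equation}
\mathbf J=\mathrm{Re}(\Delta_1^*\bD\Delta_1),\qquad
\mathbf v_s=2\bA+\frac{\mathbf J}{\max(|\Delta_1|^2,s/2)},\qquad
n_{\rm v}=\frac{\zz\cdot\nabla\times\mathbf v_s}{2\pi}.
\label{defv}
\end{equation}
Wherever $|\Delta_1|^2>s/2$, $\mathbf v_s$ is exactly the gradient of the phase of $\Delta_1$.
Hence $n_{\rm v}$ vanishes outside the cores, and its integral over a core is the winding number.
\end{small}

\newpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
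\begin{center}{\bf Supplementary Information}\end{center}

Throughout, $\Sigma$ stands for $T\sum_{\omega>0}$. The constants $c,C>0$ are independent of $\eps$,
$\omega$, and $\ell$, while $c_\ell$, $C_\ell$, and the $O(\cdot)$ and $o(\cdot)$ terms may depend on
$\ell$. The limit $\eps\to0$ is always taken before $\ell\to\infty$. The cloud has a volume of order
$\eps^{-3}$ and $\Ev$ is of order $\eps^{-2}\cL$, so that terms $O(\eps^{-2})$ are negligible. The
signs $\approx$, $\lessapprox$, and $\gtrapprox$ denote relations that hold up to such terms.

We shall also need vector potentials $\bA$ that differ from that of the rotation by a small, smooth,
slow field supported in $S$. For these we set
\begin{equation}
\mathbf B=2\nabla\times\bA,\qquad \Ev[\bA]=\frac{\cL}{8}\int d\rr\,n_s|\mathbf B| ,
\end{equation}
which reduces to $\Ev$ for $\mathbf B=2\eps\zz$.

\begin{center}{\bf Exact form of the grand potential}\end{center}

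Let $\eta=|\Delta|^2-s$ and $\ww=\bD\Delta$. From the operator identity
$\bpi_+\Delta-\Delta\bpi_-=\ww$ one obtains $\omega^2+H^2=K+W$, where
\begin{equation}
K=\mathrm{diag}(K_+,K_-),\quad K_\pm=\omega^2+h_\pm^2+s,\quad
W=\begin{pmatrix}\eta&\Gamma\\ \Gamma^\dagger&\eta\end{pmatrix},\quad
\Gamma=\bpi_+\!\cdot\ww+\ww\cdot\bpi_- .
\end{equation}
Set $G_\pm=K_\pm^{-1}$, $X(\eta,\ww)=K^{-1/2}WK^{-1/2}$, and $\psi(x)=x-\ln(1+x)$. Separating the
term linear in $X$ from $\Tr\ln(1+X)$ turns Eq.~(\ref{F}) into
\begin{equation}
F[\Delta]=F_{\rm ref}+\int d\rr\,\lambda\,\eta+\cE,\qquad \cE=\Sigma\Tr\psi(X)\ge0 ,
\label{split}
\end{equation}
with
\begin{equation}
\lambda(\rr)=\lim_{\omega_c\to\infty}\left[g^{-1}-2\Sigma\,G_+(\rr,\rr)\right],\qquad
F_{\rm ref}=F[0]+\int_0^1\!d\tau\!\int d\rr\,s\,\lambda|_{s\to\tau s}.
\end{equation}
Squaring the Hamiltonian is a known device for gradient expansions [S1], and splitting off a
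background profile is familiar in Ginzburg-Landau theory [S2].

Since $\Delta$ and $s$ are bounded and $\omega\ge\pi T$, we have $cK\le\omega^2+H^2\le CK$, that is,
$c\le1+X\le C$. Consequently
\begin{equation}
cQ\le\cE\le CQ,\qquad Q=\tfrac12\Sigma\Tr X^2=Q_0[\eta]+Q_1[\ww],
\label{EQ}
\end{equation}
where $Q_0=\frac12\Sigma\sum_\pm\Tr(G_\pm\eta G_\pm\eta)$ and
$Q_1=\Sigma\Tr(G_+\Gamma G_-\Gamma^\dagger)$. Moreover, $\bpi_\pm K_\pm^{-1/2}$ is bounded, so that
$\|X\|\le C\sup(|\eta|+|\ww|)$ for arbitrary $\eta$ and $\ww$.

\begin{center}{\bf Local form of the Green's function and of the quadratic terms}\end{center}

\emph{Green's function.} We use gauge-covariant perturbation theory [S3], which was applied to the
BCS problem in ref.~\cite{DHM}. Let $\bd=\rr-\rr'$. With $\bA=0$ and with $\mu,s$ frozen at $\rr'$,
the kernel of $G_\pm$ is
\begin{equation}
G^0(d)=\frac{e^{-\alpha d}\sin\beta d}{8\pi\alpha\beta d},\qquad
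(\alpha+i\beta)^2=-\mu(\rr')+i\sqrt{\omega^2+s(\rr')}.
\end{equation}
Here $\alpha\ge c\,|\alpha+i\beta|\ge c\sqrt\omega$. Hence $|\nabla^jG^0|\le Cb_j$, where
$b_0=\omega^{-1/2}e^{-c\sqrt\omega d}$ and $b_j=d^{1-j}e^{-c\sqrt\omega d}$ for $j\ge1$.

Put $\tilde G_\pm=e^{\pm i\theta/2}G^0$ and $K_\pm\tilde G_\pm=1+\mathcal R$. The phase replaces
$\bA$ by a vector potential of size $O(\eps d)$. Also, $|\nabla s|\le C\eps$ and
$|\nabla\mu(\rr')|\le C\eps\alpha$, even far outside the cloud. The fourth-order terms cancel, and the
remaining ones give $|\mathcal R|\le C\eps b_2$ and $|\mathcal R\bpi_\pm|\le C\eps b_3$. The integral
of $\eps b_2$ is $O(\eps/\omega)$, so the series for $G_\pm=\tilde G_\pm(1+\mathcal R)^{-1}$
converges. Convolving these bounds gives
\begin{equation}
\left|(\pi_\pm^jG_\pm\pi_\pm^{j'})(\rr,\rr')-e^{\pm i\theta/2}(-i\nabla)^{j+j'}G^0\right|
\le C\,\frac\eps\omega\,b_{j+j'},\qquad j\le2,\ j'\le1 .
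\label{green}
\end{equation}

For $j=j'=0$ the error is summable over $\omega$, so that $\lambda=\lambda_0+O(\eps)$. The same holds
with $s$ replaced by $\tau s$. Furthermore, $F[0]$ is a sum over oscillator levels with frequencies
$\Omega_r\pm\Omega$ and $\Omega_z$, and replacing it by an integral costs $O(\eps^{-2})$. Therefore
\begin{equation}
F[\Delta]\approx F_{\rm LDA}+\int_{\rr\notin S}d\rr\,\lambda_0|\Delta|^2+\cE .
\label{Fsplit}
\end{equation}
For uniform $\mathbf B$, invariance under magnetic translations gives
$\nabla[G(\rr,\rr)]=-\big(G\,[\nabla s-\{h,\nabla\mu\}]\,G\big)(\rr,\rr)$. By Eq.~(\ref{green}), this
equals its frozen value up to $O(\eps^2\omega^{-3/2})$, and the frozen values sum to give
$\nabla\lambda_0$. In the interior of $S$, where $\lambda_0=0$, we thus have
\begin{equation}
\lambda=O(\eps),\qquad\nabla\lambda=O(\eps^2).
\label{lambda}
\end{equation}

\emph{Symbols.} Let $p(\rr,\qq)$ be slow in $\rr$, and possibly matrix valued. We require its Fourier
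transform $\check p(\rr,\bd)$ to be bounded by an integrable function of $\bd$ with finite moments.
The same is required of the first derivatives of $\check p$ with respect to $\eps\rr$, and of the
second ones off $\partial S$. Define
\begin{equation}
\Op(p)f(\rr)=\int d\rr'\,\check p(\rr,\rr-\rr')\,e^{i\theta(\rr,\rr')}f(\rr'),
\end{equation}
with $\theta$ omitted for a gauge-invariant $f$ such as $\eta$. In particular,
$f_\ell=\Op(\nu_\ell)f$. Three properties will be used.

(P1) Products and adjoints of the operators correspond to those of the symbols, up to errors
$O(\eps)$ in operator norm on $L^2$ and $L^\infty$. Likewise, $\bD\Op(\nu_\ell)$ and
$\Op(\nu_\ell)\bD$ equal $\Op(\qq\nu_\ell)+O(\eps)$. This is because the flux through a triangle with
sides $d,d'$ is $O(\eps dd')$, and $\check p$ is slow.

(P2) The fundamental theorem of calculus along the segment from $\rr$ to $\rr'$ gives, exactly,
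\begin{equation}
\Op(p)f=p(\rr,0)f+\Op(p^\flat)\cdot\bD f,\qquad
p^\flat=\int_0^1d\tau\,(\nabla_\qq p)(\rr,\tau\qq).
\end{equation}

(P3) If $p\ge0$ and $|f|\le C(1+\eps|\rr|)^{-4}$, then
$\mathrm{Re}\langle f,\Op(p)f\rangle\gtrapprox0$. Inequalities between symbols therefore carry over
to quadratic forms.

Property (P3) is a sharp G\aa rding inequality, and follows from the standard wave-packet argument.
Take a real, even, smooth window $\phi$ of unit norm, with support of size $a=\eps^{-1/2}$. Let
$f_{\mathbf y}(\rr)=\phi(\rr-\mathbf y)e^{-i\theta(\rr,\mathbf y)}f(\rr)$. The quantity
$\int d\mathbf y\,\langle f_{\mathbf y},p(\mathbf y,-i\nabla)f_{\mathbf y}\rangle$ is non-negative.
As a form in $f$, its kernel is
\begin{equation}
e^{i\theta(\rr,\rr')}\int d\mathbf y\,\phi(\rr-\mathbf y)\,\phi(\rr'-\mathbf y)\,
e^{i\,\mathrm{flux}(\rr,\rr',\mathbf y)}\,\check p(\mathbf y,\bd).
\end{equation}
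The product of windows is even about the midpoint of $\rr$ and $\rr'$, and has integral
$1+O(d^2/a^2)$. On expanding the other factors about the midpoint, the linear terms drop out. The
remainder is of order $\eps^2a^2=\eps$, times powers of $d$. The exception is a layer of volume
$O(a\eps^{-2})$ around $\partial S$, where the error is $O(\eps a)$. Both contributions integrate to
$O(\eps^{-2})$, which proves (P3).

\emph{Quadratic terms.} Equation (\ref{green}) gives $Q_0\approx\langle\eta,\Op(\chi_0)\eta\rangle$
and $Q_1\approx\langle\ww,\Op(\chi_1)\ww\rangle$. With $K_\kk=\omega^2+E^2$,
\begin{equation}
\chi_0=\Sigma\int_\kk\frac1{K_{\kk+\qq/2}K_{\kk-\qq/2}},\qquad
(\chi_1)_{ij}=\Sigma\int_\kk\frac{4k_ik_j}{K_{\kk+\qq/2}K_{\kk-\qq/2}} .
\end{equation}
Their kernels are bounded by $C\,\Sigma(b_0b_2+b_1^2)\le Ce^{-cd}/d^2$, as required of symbols. Both
are positive and even in $\qq$, and $\chi_1(\rr,0)=\kappa$ by Eq.~(\ref{ns}). For bounded $\eps\rr$,
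$K_\kk$ is comparable to $(\omega+\kk^2)^2$. Rescaling $\kk$ by $q$ and $\omega$ by $q^2$ at large
$q$ then gives
\begin{equation}
\frac c{1+q}\le\chi_1\le\frac C{1+q},\qquad
|\nabla_\qq\chi_1|\le\frac{Cq}{(1+q)^{5/2}},\qquad
\Sigma\int_\kk\frac{\kk^2+\qq^2}{K_{\kk+\qq/2}K_{\kk-\qq/2}}\le\frac C{1+q}.
\label{chi}
\end{equation}
When these bounds are used with (P3), a smooth slow cutoff equal to $1$ near $S$ is understood.

\begin{center}{\bf Energy of the vortex array and gap profile}\end{center}

\emph{Separating the long-wavelength flow.} By (P1), $\ww_\ell=\Op(\qq\nu_\ell)\Delta+O(\eps)$, so
that $|\ww_\ell|\le C/\ell$ even inside the cores. The operator $X_\ell=X(0,\ww_\ell)$ therefore has
norm at most $C/\ell$. What it leaves out is measured by
\begin{equation}
P_\ell=\tfrac12\Sigma\Tr(X-X_\ell)^2=Q_0[\eta]+Q_1[\ww-\ww_\ell].
\end{equation}
For $c\le1+x\le C$, $|y|\le C/\ell$, and large $\ell$, Taylor's formula about $y$ gives
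\begin{equation}
-\frac C\ell y^2+c(x-y)^2\le\psi(x)-\frac{y^2}2-y(x-y)\le\frac C\ell y^2+C(x-y)^2 .
\end{equation}
We sum this over the eigenvalues of $X$ and $X_\ell$, weighted by the squared overlaps of the
eigenvectors (Klein's argument). The result is
\begin{equation}
-\frac C\ell Q_1[\ww_\ell]+cP_\ell\le\cE-Q_1[\ww_\ell]-2Q_1(\ww_\ell,\ww-\ww_\ell)
\le\frac C\ell Q_1[\ww_\ell]+CP_\ell ,
\label{klein}
\end{equation}
where $Q_1(\cdot,\cdot)$ is the real bilinear form associated with $Q_1$.

\emph{Upper bound.} Let $\Psi(x,y)$ have one vortex at each site of a square lattice with cell area
$\pi/\eps$. Choose $\nabla\arg\Psi-2\bA$ periodic, divergence free, and of zero mean. At displacement
$\bd$ from the nearest site this field is $\zz\times\bd/d^2+O(\eps d)$. Let $|\Psi|$ be a smooth
function of $d$, equal to $d$ near zero and to $1$ for $d\ge2$. The cell average of $|\bD\Psi|^2$ is
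$\eps\cL+O(\eps)$, and those of $|\bD\bD\Psi|^2$ and $(1-|\Psi|^2)^2$ are $O(\eps)$.

Take $\Delta=f\Psi$ with $f=s/\sqrt{s+\eps}$. This field vanishes outside $S$ and obeys
Eq.~(\ref{reg}). Since $|f^2-s|\le\eps$ and $|\nabla f|\le C\sqrt\eps$, we have
$\|\eta\|^2=O(\eps^{-2})$. Applying (P2) to $f\bD\Psi$ also gives $\|\ww-\ww_\ell\|^2=O(\eps^{-2})$.
Hence $P_\ell=O(\eps^{-2})$. By (P3),
\begin{equation}
Q_1[\ww_\ell]\lessapprox(1+C/\ell)\int d\rr\,\kappa|\ww|^2=(1+C/\ell)\,\Ev\,[1+o(1)],
\end{equation}
and the cross term in Eq.~(\ref{klein}) is $o(\Ev)$ by the Schwarz inequality. Letting
$\ell\to\infty$ and using Eq.~(\ref{Fsplit}), we find
\begin{equation}
\min F\le F_{\rm LDA}+\Ev\,[1+o(1)].
\label{upper}
\end{equation}

\emph{Lower bound.} Now let $\Delta$ be any field obeying Eq.~(\ref{reg}), in any of the vector
potentials allowed above. The cross term in Eq.~(\ref{klein}) has the symbol
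$\nu_\ell(1-\nu_\ell)\chi_1\ge0$, and can be dropped by (P3). Similarly,
$Q_1[\ww_\ell]\gtrapprox(1-C/\ell)\int_S\kappa|\bD\Delta_\ell|^2$.

Next we show that $P_\ell$ controls the magnitude of $\Delta_\ell$. Write $|\Delta_\ell(\rr)|^2$ as a
double integral over $\rr'$ and $\rr''$, and drop the flux through the triangle $(\rr,\rr',\rr'')$ at
a cost $O(\eps)$. What remains contains only wave vectors $q\le2/\ell$, on which $\nu_{\ell/4}=1$.
Therefore
\begin{equation}
|\Delta_\ell|^2-s=\eta_{\ell/4}+\left(|\Delta_\ell|^2-|\Delta|^2\right)_{\ell/4}+O(\eps).
\end{equation}
The first term is controlled by $Q_0[\eta]$, because $\nu_{\ell/4}^2\le C_\ell\chi_0$. For the second,
(P2) gives $\Delta_\ell-\Delta=\Op(\nu_\ell^\flat)\cdot\ww$, where
$|\nu_\ell^\flat|^2=(1-\nu_\ell)^2/q^2\le C_\ell(1-\nu_\ell)^2\chi_1$. Thus
\begin{equation}
\int_Sd\rr\,(|\Delta_\ell|^2-s)^2\lessapprox C_\ell P_\ell .
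\label{pot}
\end{equation}
Using this for one half of the term $cP_\ell$ in Eq.~(\ref{klein}), we obtain
\begin{equation}
\cE\gtrapprox(1-C/\ell)\int_Sd\rr\left[\kappa|\bD\Delta_\ell|^2+c_\ell(|\Delta_\ell|^2-s)^2\right]
+cP_\ell .
\label{GL}
\end{equation}

The integral is of Ginzburg-Landau form, and we invoke the following theorem of Sandier and Serfaty
[S4]. If $\delta\to0$ and $|\ln\delta|\ll h\ll\delta^{-2}$, then on the unit disc
\begin{equation}
\min_{\Psi,\bA'}\int\left[|(\nabla-i\bA')\Psi|^2+(\mathrm{curl}\,\bA'-h)^2
+\frac{(1-|\Psi|^2)^2}{2\delta^2}\right]=\pi h\ln\frac1{\delta\sqrt h}\;[1+o(1)].
\label{SS}
\end{equation}
Fill the interior of $S$, up to an arbitrarily small fraction of its volume, with disjoint cylinders
parallel to the local $\mathbf B$, with radii and heights of order $\eps^{-2/3}$. In each of them put
$\Psi=\Delta_\ell/\sqrt s$, so that $\bD\Delta_\ell=\sqrt s\,\bD\Psi+O(\eps)$. The weights $\kappa s$
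and $s^2$ are constant there up to factors $1+o(1)$. Replacing $\mathbf B$ by its central value changes
$\bA$ by $O(\eps^{2/3})$ in a suitable gauge, and the square of this change is $o(\eps)$.

On each cross section, Eq.~(\ref{SS}) then applies with $\delta$ of order $\eps^{2/3}$ and $h$ of
order $\eps^{-1/3}$. It gives at least $\frac12\kappa s|\mathbf B|\cL\,[1-o(1)]$ per unit volume,
whatever the value of $c_\ell>0$. Since $\kappa s=n_s/4$,
\begin{equation}
\cE\ge(1-C/\ell)\,\Ev[\bA]+cP_\ell-o(\Ev).
\label{lower}
\end{equation}

\emph{Results (A) and (B).} For the equilibrium gap, Eqs.~(\ref{Fsplit}), (\ref{upper}), and
(\ref{lower}) give result (A), together with $\cE=\Ev[1+o(1)]$ and $\limsup P_\ell/\Ev\le C/\ell$. By
(P3), $P_\ell\lessapprox P_{\ell'}$ for $\ell'\ge\ell$. Letting $\ell'\to\infty$, and recalling
Eq.~(\ref{EQ}), we conclude that
\begin{equation}
Q\le C\Ev,\qquad P_\ell=o(\Ev)\quad\text{for every fixed }\ell .
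\label{small}
\end{equation}
Result (B) now follows from Eq.~(\ref{pot}) with $\ell=1$.

\begin{center}{\bf Balance of forces on the vortex array}\end{center}

The flow in Eq.~(\ref{vs}) carries an energy of order $\eps\cL\Ev$, far below the error in result
(A). It cannot be found by minimizing the leading energy. We obtain it from stationarity under a
displacement of the vortices, in a local analog of the scaling argument of ref.~[S5].

Let $\mathbf u$ be a smooth slow vector field, transverse to $\zz$ and with compact support in $S$,
and let $\Phi_t$ be the flow of $\mathbf u/\eps$. We transport $\Delta/\sqrt s$ and the one-form $\bA$
with this flow, and add a gauge transformation:
\begin{equation}
\Delta^t=e^{-2it\bA\cdot\mathbf u/\eps}\,\sqrt s\,\left(\Delta/\sqrt s\right)\circ\Phi_t,\qquad
\bA^t=\Phi_t^*\bA-t\,\nabla(\bA\cdot\mathbf u/\eps).
\end{equation}
Nothing changes outside the support of $\mathbf u$. At $t=0$ one has
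$\partial_t\bA^t=\zz\times\mathbf u\equiv\ba$. Let $e(t)=\cE[\Delta^t;\bA^t]$.

\emph{Bound on the second derivative.} We claim that $|e''(t)|\le C\Ev$ on an interval $|t|\le t_0$
independent of $\eps$. To see this, undo the gauge transformation and the change of coordinates by a
unitary operator. The vector potential becomes $\bA$ again, and $h_\pm$ becomes
$\pi_{\pm i}\,g_t^{ij}\,\pi_{\pm j}$ plus a potential common to the two blocks. The gap and $s$ become
$\sigma_t\Delta$ and $\sigma_t^2s$. The metric $g_t$ and the factor $\sigma_t$ are slow and smooth in
$\rr$ and $t$, and are trivial outside the support of $\mathbf u$.

By the elliptic estimate for $\bpi_\pm^2$, the first two $t$-derivatives of the new $h_\pm$ are bounded
relative to $K^{1/2}$. Hence $K^{1/2}K_t^{-1}K^{1/2}$ and its first two derivatives are bounded,
uniformly in $\omega$ and $\eps$.

The new $W_t$ has diagonal entries $\sigma_t^2\eta$. Its off-diagonal entry is
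$\pi_{+i}g_t^{ij}w'_j+w'_ig_t^{ij}\pi_{-j}$, with $\ww'=\sigma_t\ww-i\Delta\nabla\sigma_t$. The term in
$\nabla\sigma_t=O(\eps)$ is negligible. Apart from it, $W_t-W$ and its derivatives are sums of terms
$f\eta$, $\pi_{+i}fw_j$, and $fw_j\pi_{-i}$ and their adjoints, with $f$ slow and compactly supported.
For any such term $U$, Eqs.~(\ref{green}) and (\ref{chi}) and property (P3) give
\begin{equation}
\Sigma\,\|K^{-1/2}UK^{-1/2}\|_{\rm HS}^2\lessapprox CQ\le C\Ev ,
\end{equation}
where HS denotes the Hilbert-Schmidt norm. The same bound therefore holds for
$Z=K^{1/2}K_t^{-1}W_tK^{-1/2}$ and its first two derivatives. Finally, $e=\Sigma\Tr\psi(Z)$ and
$(1+Z)^{-1}$ is bounded, so the claim follows from
\begin{equation}
e''=\Sigma\Tr\left\{[(1+Z)^{-1}\dot Z]^2+Z(1+Z)^{-1}\ddot Z\right\}.
\end{equation}

\emph{The first derivative.} The lower bound (\ref{lower}) applies to $(\Delta^t,\bA^t)$. It gives
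$e(t)\ge\Ev[\bA^t]-o(\Ev)$ at each fixed $t$, while $e(0)=\Ev+o(\Ev)$. With the bound on $e''$,
\begin{equation}
t\,e'(0)\ge\Ev[\bA^t]-\Ev-Ct^2\Ev-o(\Ev).
\end{equation}
We divide by $\Ev$, let $\eps\to0$, and then let $t\to0$ from both sides. This yields
\begin{equation}
e'(0)=\frac d{dt}\Ev[\bA^t]\Big|_{t=0}+o(\Ev)
=-\frac\cL4\int d\rr\;\ba\cdot(\zz\times\nabla n_s)+o(\Ev).
\label{eprime}
\end{equation}

\emph{Stationarity.} Let $\delta\cE$ be the derivative of $\cE$ when $\bA$ is varied in the direction
$\ba$ at fixed $\Delta$. At fixed $\eps$, its expression (\ref{dE}) below is continuous along the
deformation. Hence $\cE[\Delta^t;\bA]=e(t)-t\,\delta\cE+o(t)$. By Eq.~(\ref{lambda}), the other
$t$-dependent term of Eq.~(\ref{split}) has the derivative
\begin{equation}
-\frac1\eps\int d\rr\,\eta\left[\nabla\cdot(\lambda\mathbf u)+\lambda\,\mathbf u\cdot\nabla\ln s\right]
=O(\eps^{-2}).
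\end{equation}
In the physical potential $\bA$, the function $F[\Delta^t]$ is minimal at $t=0$. Therefore
\begin{equation}
\delta\cE\approx e'(0).
\label{balance}
\end{equation}

\begin{center}{\bf Superfluid velocity and deviation from Feynman's theorem}\end{center}

It remains to express $\delta\cE$ through the phase of the gap. When $\bA$ is varied, $\ww$ changes by
$-2\ba\Delta$, the explicit changes of $\bpi_\pm$ cancel in $\Gamma$, and
$\delta K_\pm=\mp\{\{\bpi_\pm,\ba\},h_\pm\}$. The operators $Y_1=X(0,-2\ba\Delta)$ and
$Y_2=K^{-1/2}\delta K\,K^{-1/2}$ are uniformly bounded, and
\begin{equation}
\delta\cE=\Sigma\Tr XY_1-\Sigma\Tr\left[\frac{X^2}{1+X}\,(Y_1+Y_2)\right].
\label{dE}
\end{equation}

\emph{The nonlinear term.} Replacing $X$ by $X_\ell$ in the second term costs at most
$C(\Ev P_\ell)^{1/2}=o(\Ev)$. Replacing $X_\ell^2/(1+X_\ell)$ by $X_\ell^2$ then costs $C\Ev/\ell$. Now
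$\Tr X_\ell^2Y_1=0$, because it contains three off-diagonal factors. By Eq.~(\ref{green}),
$\Sigma\Tr X_\ell^2Y_2\approx\langle\ww_\ell,\Op(\chi_2)\ww_\ell\rangle$, where $\chi_2$ is the
corresponding loop of three frozen propagators. At $\qq=0$ its integrand is proportional to
$(\ba\cdot\kk)(\kk^2-\mu)k_ik_j/K_\kk^3$, which is odd in $\kk$. Thus $|\chi_2|\le C/\ell$ on the support
of $\nu_\ell$, and by (P3) this term is also at most $C\Ev/\ell$.

\emph{The linear term.} By Eq.~(\ref{green}) and (P1),
\begin{equation}
\Sigma\Tr XY_1\approx-4\,\mathrm{Re}\langle\ww,\Op(\chi_1\ba)\Delta\rangle,\qquad
\int d\rr\,\kappa\,\ba\cdot\mathbf J\approx\mathrm{Re}\langle\ww,\Op(\kappa\nu_1^2\ba)\Delta\rangle .
\end{equation}
The symbol $p=(\chi_1-\kappa\nu_1^2)\ba$ vanishes at $\qq=0$, so (P2) gives
$\Op(p)\Delta=\Op(p^\flat)\cdot\ww$. From Eq.~(\ref{chi}),
\begin{equation}
|p^\flat|\le C\min(q,1/q)\le C\left[\ell^{-1}+(1-\nu_\ell)^2\right]\chi_1 .
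\end{equation}
Hence $|\mathrm{Re}\langle\ww,\Op(p)\Delta\rangle|\lessapprox CQ/\ell+CP_\ell$. Using
Eq.~(\ref{small}) and letting $\ell\to\infty$ in both terms of Eq.~(\ref{dE}), we obtain
\begin{equation}
\delta\cE=-4\int d\rr\,\kappa\,\ba\cdot\mathbf J+o(\Ev).
\label{current}
\end{equation}

\emph{Result (C).} On the support of $\ba$, the definition (\ref{defv}) implies
\begin{equation}
|\mathbf J-s(\mathbf v_s-2\bA)|\le C\,|\bD\Delta_1|\,\big||\Delta_1|^2-s\big| .
\end{equation}
The integral of the right-hand side is $o(\Ev)$, by the Schwarz inequality, the bound
$\int_S|\bD\Delta_1|^2\lessapprox CQ$, and result (B). Combining Eqs.~(\ref{eprime}), (\ref{balance}),
and (\ref{current}) with $n_s=4\kappa s$, we arrive at
\begin{equation}
\int d\rr\;n_s\,\ba\cdot\left[\mathbf v_s-2\bA-\frac\cL4\,\zz\times\nabla\ln n_s\right]
=o(\eps^{-2}\cL).
\end{equation}
The weight $n_s\ba$ is an arbitrary smooth, slow, transverse field with compact support in $S$. Once
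units are restored, this is Eq.~(\ref{vs}). The choice $n_s\ba=\eps^{-1}\nabla\times(f\zz)$, with $f$
smooth and slow, gives Eq.~(\ref{nv}), and an azimuthal weight gives Eq.~(\ref{count}).

\begin{center}{\bf The regularity condition as a constraint}\end{center}

Instead of assuming Eq.~(\ref{reg}), one may minimize $F$ among the fields that satisfy it. Call the
minimum $F_M$, and take $M\ge M_0$ with $M_0$ large enough to admit the trial field above. The proofs
of (A) and (B) are unchanged.

Result (C) then holds for all $M\in[M_0,2M_0]$ outside a set whose measure tends to zero with $\eps$.
Indeed, $F_M$ is monotonic in $M$, and by (A) it varies by $o(\Ev)$ over this interval. Outside such a
set, therefore, $dF_M/dM$ exists and is $o(\Ev)$. The field $\Delta^t$ obeys Eq.~(\ref{reg}) with $M$
replaced by $M(1+C|t|)$, so that $F[\Delta^t]\ge F_{M(1+C|t|)}$. It follows that the derivative of
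$F[\Delta^t]$ at $t=0$ is $o(\Ev)$. Equation (\ref{balance}) thus holds up to $o(\Ev)$, which is all
that the proof requires.

\vspace{0.3cm}
\noindent{\bf References}
\vspace{0.1cm}

\begin{small}
\noindent
[S1] I. Kosztin, \v{S}. Kos, M. Stone, and A. J. Leggett, Phys. Rev. B {\bf 58}, 9365 (1998).

\noindent
[S2] L. Lassoued and P. Mironescu, J. Anal. Math. {\bf 77}, 1 (1999).

\noindent
[S3] G. Nenciu, J. Math. Phys. {\bf 43}, 1273 (2002).

\noindent
[S4] E. Sandier and S. Serfaty, Rev. Math. Phys. {\bf 12}, 1219 (2000); \emph{Vortices in the Magnetic
Ginzburg-Landau Model} (Birkh\"auser, Boston, 2007), Chap.~8 and its erratum.

\noindent
[S5] M. M. Doria, J. E. Gubernatis, and D. Rainer, Phys. Rev. B {\bf 39}, 9573 (1989).
\end{small}

\end{document}
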